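\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\bt}{\nn^{<\nn}}
\newcommand{\con}{\smallfrown}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\llll}{\mathcal{L}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sspan}{\mathrm{span}}

\begin{document}

\title[A short proof of a theorem of Beanland and Dodos]{A short proof of a theorem
of Beanland and Dodos on strictly singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Argyros, Beanland and Dodos found, for each $1\leq p<+\infty$,
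a space $Y_p$ with an unconditional basis such that the strictly singular operators
from $\ell_p$ to $Y_p$ form a complete co-analytic set, although their Schreier rank
$\varrho$ never exceeds $2$. We give a short proof of this theorem which also lowers the
bound to its least possible value, $1$. The norm of our space is defined by a recursion
on a tree, and the main estimate comes from a telescoping sum. We also include a short
proof of their theorem that $\varrho$ is dominated by a co-analytic rank.
\end{abstract}

\maketitle


\section{Introduction}

Let $X$ and $Y$ be Banach spaces, always real and infinite-dimensional, and let
$\llll(X,Y)$ be the space of bounded linear operators from $X$ to $Y$. Such an operator
is \textit{strictly singular} if it is bounded below on no infinite-dimensional subspace.
We write $\sss\sss(X,Y)$ for the set of these operators. Androulakis, Dodos, Sirotkin and
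Troitsky graded this property by means of the Schreier families $\sss_\xi$ of Alspach and
Argyros \cite{AA}.

\begin{defn}[\cite{ADST}] \label{d:rho}
Let $1\leq\xi<\omega_1$. Call $T\in\llll(X,Y)$ \emph{$\sss_\xi$-strictly singular} if
there do not exist a normalized basic sequence $(x_n)$ in $X$ and $\ee>0$ such that
\begin{equation} \label{e:witness}
\|Tx\|\geq\ee\|x\| \quad\text{for all } x\in\sspan\{x_n:n\in F\}
\end{equation}
holds for every $F\in\sss_\xi$. The least $\xi$ for which $T$ has this property is
denoted by $\varrho(T)$, with $\varrho(T)=\omega_1$ if there is none.
\end{defn}

Every infinite-dimensional subspace contains a basic sequence, so $\sss_\xi$-strictly
singular operators are strictly singular. When $X$ and $Y$ are separable, $\llll(X,Y)$ is
a standard Borel space, and one may ask how $\varrho$ is related to the descriptive
complexity of $\sss\sss(X,Y)$. Beanland and Dodos \cite{BD} proved two theorems on this
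matter. Here is the first.

\begin{thm}[{\cite[Theorem 2]{BD}}] \label{t:rank}
If $X$ and $Y$ are separable, then $\sss\sss(X,Y)$ is co-analytic and carries a
co-analytic rank $r$ with $\varrho\leq r$. Moreover, on each analytic subset of
$\sss\sss(X,Y)$ the rank $\varrho$ is bounded by a countable ordinal.
\end{thm}

It contains an earlier result of Beanland.

\begin{cor}[\cite{Be}] \label{c:borel}
For separable $X$ and $Y$, the rank $\varrho$ has a countable upper bound on
$\sss\sss(X,Y)$ whenever this set is Borel.
\end{cor}

Argyros asked whether, conversely, such a bound forces $\sss\sss(X,Y)$ to be Borel (see
\cite[\S 4.5]{Be}). The second theorem of Beanland and Dodos \cite[Theorem 4]{BD} provides
a counterexample, and it is the main subject of this note. We prove it in the following
form. The original statement has $\varrho(T)\leq 2$ in part (ii).

\begin{thm} \label{t:main}
For every $1\leq p<+\infty$ there is a Banach space $Y_p$ with a $1$-unconditional basis
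such that
\begin{enumerate}
\item[(i)] $\sss\sss(\ell_p,Y_p)$ is complete co-analytic, hence not Borel, in
$\llll(\ell_p,Y_p)$, and
\item[(ii)] $\varrho(T)=1$ for every $T\in\sss\sss(\ell_p,Y_p)$.
\end{enumerate}
Consequently, $\varrho$ fails to be a co-analytic rank on $\sss\sss(\ell_p,Y_p)$.
\end{thm}

The only earlier proof known to us is that of \cite{BD}. It uses a variant of the James
tree space \cite{Ja}, normed by a supremum over families of incomparable segments. There,
the bound on $\varrho$ is obtained in three steps: a Ramsey argument in the style of
Amemiya and Ito \cite{AI}, a recursive construction of averages of averages, and an
estimate of these against an arbitrary family of segments. Part (i) needs a separate
transfinite induction on the structure of subspaces.

We keep two ideas from \cite{BD}. Our space lives on the tree $\bt$, with $\ell_p$ along
branches and $\ell_{2p}$ along antichains, and a tree $S$ is coded by the operator of
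restriction to $S$. But we change the norm. For $p=1$, the norm $\widehat u(t)$ of the part
of a vector $u\geq 0$ that lies at or above the node $t$ is given by
\[ \widehat u(t)=u(t)+\Big(\sum_{k}\widehat u(t^\con k)^2\Big)^{1/2}. \]
Alternating $\ell_1$-sums and $\ell_2$-sums in this way goes back, in the well-founded
case, to Szlenk \cite{Sz}. Our observation is that the recursion telescopes to give
$\|u\|^2\leq 2\sum_t u(t)\widehat u(t)$. The squared norm of a sum can therefore be
expanded into diagonal and cross terms, and the classical proof of the Banach--Saks theorem
in Hilbert space (see \cite{RS}) applies. This replaces all three steps above. Combined
with K\"onig's lemma, the same estimate also gives part (i).

Standard facts are collected in \S 2. Theorem \ref{t:rank} is proved in \S 3, with no use
of the dichotomy of Gasparis \cite{Ga} or of the parameterized boundedness theorem, both of
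which appear in \cite{BD}. The space $Y_p$ is built in \S 4, and Theorem \ref{t:main} is
proved in \S 5. These two sections take from \S 3 only the well-known fact that
$\sss\sss(X,Y)$ is co-analytic.


\section{Background material}

We write $\nn=\{1,2,\dots\}$. The cardinality of a set $A$ is $|A|$, and its indicator
function is $\one_A$.

\subsection{Trees}

The set $\bt$ of finite sequences in $\nn$ is ordered by extension. Its root is the empty
sequence $\varnothing$, and the immediate successors of a node $t$ are the nodes $t^\con k$
$(k\in\nn)$. A \textit{tree} is a subset of $\bt$ containing all initial segments of its
members. The trees form a compact subset $\tr$ of $2^{\bt}$, and $\wf$ is the set of
\textit{well-founded} ones, that is, those with no infinite branch. The \textit{order}
$o(S)<\omega_1$ of $S\in\wf$ is the number of steps needed to exhaust $S$ by repeatedly
deleting all maximal nodes, taking intersections at limit stages. A map between trees is
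\textit{monotone} if it preserves proper extension. If $S$ admits a monotone map into
$R\in\wf$, then $S\in\wf$ and $o(S)\leq o(R)$.

\subsection{Co-analytic sets and ranks}

For separable $X$ and $Y$, the Borel sets of the strong operator topology make $\llll(X,Y)$
a standard Borel space. A co-analytic subset $B$ of a standard Borel space $E$ is
\textit{complete} if every co-analytic subset of a standard Borel space is the preimage of
$B$ under a Borel map. A complete co-analytic set is not analytic. A map
$\varphi:B\to\omega_1$ is a \textit{co-analytic rank} if there are an analytic relation
$\leq_\Sigma$ and a co-analytic relation $\leq_\Pi$ on $E$ such that, for all $y\in B$,
\begin{equation} \label{e:rank}
\{x\in B:\varphi(x)\leq\varphi(y)\}=\{x\in E:x\leq_\Sigma y\}=\{x\in E:x\leq_\Pi y\}.
\end{equation}
The next statements are classical; see \cite[27.1, 31.2 and \S 34]{Ke}.

\begin{fact} \label{f:wf}
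The set $\wf$ is complete co-analytic, and $o$ is a co-analytic rank on it. On each
analytic subset of $\wf$, the order $o$ is bounded by a countable ordinal.
\end{fact}

\subsection{Schreier families}

Finite subsets of $\nn$ are identified with their increasing enumerations. Each $\sss_\xi$
is then a well-founded tree, and, counting the root,
\begin{equation} \label{e:order}
o(\sss_\xi)=\omega^\xi+1>\xi
\end{equation}
(see \cite{AA} or \cite[\S 2.1]{BCFW}). Theorem \ref{t:main} involves only $\sss_1$, which
consists of $\varnothing$ and the sets $F$ with $|F|\leq\min F$. If $F\in\sss_1$ and
$n_1<n_2<\cdots$, then $\{n_k:k\in F\}$ and $\bigcup_{k\in F}\{2k,2k+1\}$ clearly belong to
$\sss_1$ as well.

\subsection{The sliding hump}

We use the Bessaga--Pe{\l}czy\'nski selection argument in the following form; see
\cite[Propositions 1.a.12 and 2.a.1]{LT}. Vectors in a space with a basis are identified
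with their coordinate functions.

\begin{fact} \label{f:hump}
Let $Z$ be a Banach space with a basis, and let $(z_n)$ be a bounded sequence in $Z$
tending to $0$ coordinatewise. There are $n_1<n_2<\cdots$ and pairwise disjoint finite sets
of coordinates $A_k$ with $\|z_{n_k}-\one_{A_k}z_{n_k}\|\leq 2^{-k}$ for all $k$. If
$Z=\ell_p$ and $\inf_n\|z_n\|>0$, then $(z_{n_k})$ may also be taken equivalent to the unit
vector basis of $\ell_p$.
\end{fact}


\section{Proof of Theorem \ref{t:rank}}

This section only assembles known ideas. We use a tree of Bourgain's type \cite{Bou}, which
is a countable version of the trees behind the local strictly singular index of
\cite[\S 3.1]{BCFW}. We compare it with $\sss_\xi$ in the manner of \cite{ADST,Be}.

Fix a dense sequence $(v_i)$ in the unit sphere of $X$. For $T\in\llll(X,Y)$, let $R(T)$
consist of $\varnothing$ and all $(m,i_1,\dots,i_k)\in\bt$, $k\geq 0$, such that
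\begin{equation} \label{e:tree}
\Big\|\sum_{j=1}^l a_jv_{i_j}\Big\|\leq m\,\Big\|T\sum_{j=1}^k a_jv_{i_j}\Big\|
\quad\text{for all } l\leq k \text{ and all reals } a_1,\dots,a_k.
\end{equation}
This is a tree. For each node $s$ the set $\{T:s\in R(T)\}$ is closed in the strong
operator topology, so the map $R:\llll(X,Y)\to\tr$ is Borel.

\begin{claim} \label{c:monotone}
Let $\fff$ be a tree of finite subsets of $\nn$. Suppose that a normalized basic sequence
$(x_n)$ and $\ee>0$ satisfy \eqref{e:witness} for every $F\in\fff$. Then there is a
monotone map from $\fff$ into $R(T)$.
\end{claim}

\begin{proof}
Let $K$ be the basis constant of $(x_n)$. Take $0<\delta\leq 1$ with
$\delta\|T\|\leq\ee/2$, and indices $i_n$ with $\sum_n\|x_n-v_{i_n}\|\leq\delta/(2K)$. Let
$F\in\fff$ and $x=\sum_{n\in F}a_nx_n$. Since $|a_n|\leq 2K\|x\|$, for every $l$ we have
\[ \Big\|\sum_{n\in F,\,n\leq l}a_nv_{i_n}\Big\|\leq (K+1)\|x\|
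\quad\text{and}\quad
\Big\|T\sum_{n\in F}a_nv_{i_n}\Big\|\geq\frac{\ee}{2}\|x\|. \]
So, for a fixed integer $m\geq 2(K+1)/\ee$, the map
$\{n_1<\dots<n_k\}\mapsto(m,i_{n_1},\dots,i_{n_k})$ sends $\fff$ into $R(T)$. It is
evidently monotone.
\end{proof}

If $(m,i_1,i_2,\dots)$ is an infinite branch of $R(T)$, then \eqref{e:tree} shows that
$(v_{i_j})$ is a basic sequence, with constant at most $m\|T\|$, on whose span $T$ is bounded
below. Conversely, if $T$ is not strictly singular, then Claim \ref{c:monotone} applies to
the tree of all finite subsets of $\nn$, so $R(T)\notin\wf$. Thus
$\sss\sss(X,Y)=R^{-1}(\wf)$. Pulling Fact \ref{f:wf} back by the Borel map $R$, we see that
$\sss\sss(X,Y)$ is co-analytic, that $r(T)=o(R(T))$ is a co-analytic rank on it, and that
$r$ has a countable bound on each analytic subset.

Now let $T$ be strictly singular and put $\xi=r(T)\geq 1$. If $T$ were not
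$\sss_\xi$-strictly singular, then \eqref{e:order} and Claim \ref{c:monotone} would give
$\xi<o(\sss_\xi)\leq o(R(T))=\xi$. Hence $\varrho(T)\leq r(T)$, which proves
Theorem \ref{t:rank}. \qed


\section{The spaces $Y_p$ $(1\leq p<+\infty)$}

\subsection{Notation}

Let $c_{00}$ be the space of finitely supported real functions on $\bt$, and $c_{00}^+$ the
cone of non-negative ones. For $u\in c_{00}$ and any real function $w$ on $\bt$, put
$\langle u,w\rangle=\sum_t u(t)w(t)$. From now on $\ell_p$ means $\ell_p(\bt)$, and its
norm is written $\|\cdot\|_p$.

\subsection{Definitions and basic properties}

For $u\in c_{00}^+$, let $\widehat u\in c_{00}^+$ be the function satisfying
\begin{equation} \label{e:rec}
\widehat u(t)=u(t)+\Big(\sum_{k\in\nn}\widehat u(t^\con k)^2\Big)^{1/2}
\quad\text{for all } t\in\bt.
\end{equation}
Explicitly, $\widehat u$ vanishes off the finite tree generated by the support of $u$, and on
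that tree it is computed by \eqref{e:rec}, from the leaves to the root. Put
$N(u)=\widehat u(\varnothing)$.

Induction from the leaves and Minkowski's inequality show that, for each $t$, the map
$u\mapsto\widehat u(t)$ is increasing, positively homogeneous and subadditive. If $u$ is
supported on a chain, then each sum in \eqref{e:rec} has at most one non-zero term, so
$N(u)=\sum_t u(t)$. It follows that $\max_t u(t)\leq N(u)\leq\sum_t u(t)$ for all
$u\in c_{00}^+$.

\begin{defn} \label{d:space}
The space $Y_p$ is the completion of $c_{00}$ under $\|y\|=N(|y|^p)^{1/p}$.
\end{defn}

This is a norm: it is homogeneous and vanishes only at $0$, and its unit ball is convex
because $y\mapsto N(|y|^p)$ is a convex function. As $N$ is increasing, the unit vectors
form a $1$-unconditional basis of $Y_p$. Moreover,
\begin{equation} \label{e:chain}
\|y\|\leq\|y\|_p, \quad\text{with equality if $y$ is supported on a chain.}
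\end{equation}

\begin{defn} \label{d:weight}
A \emph{weight} is a function $w:\bt\to[0,1]$ such that
$\sum_k w(t^\con k)^2\leq w(t)^2$ for every $t\in\bt$.
\end{defn}

By a diagonal argument and Fatou's lemma, every sequence of weights has a subsequence
converging pointwise to a weight. By \eqref{e:rec}, the function $\widehat u$ is a weight
whenever $N(u)\leq 1$.

\begin{lem} \label{l:two}
For every $u\in c_{00}^+$ and every weight $w$,
\[ \text{\emph{(a)}}\quad \langle u,w\rangle\leq N(u),
\qquad\qquad \text{\emph{(b)}}\quad N(u)^2\leq 2\langle u,\widehat u\rangle. \]
\end{lem}

\begin{proof}
Each node other than the root has exactly one immediate predecessor, so
\[ f(\varnothing)=\sum_{t}\Big[f(t)-\sum_k f(t^\con k)\Big]
\quad\text{for every } f\in c_{00}. \]
Take $f=w\widehat u$. The Cauchy--Schwarz inequality and \eqref{e:rec} give
$\sum_k f(t^\con k)\leq w(t)\big(\widehat u(t)-u(t)\big)$, so the bracket is at least
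$u(t)w(t)$. Since $f(\varnothing)\leq N(u)$, we get (a). Next take $f=\widehat u^{\,2}$. The
bracket now equals $\widehat u(t)^2-\big(\widehat u(t)-u(t)\big)^2\leq 2u(t)\widehat u(t)$,
and we get (b).
\end{proof}

\subsection{A Banach--Saks estimate in $Y_p$}

The pairing $\langle u,\widehat v\rangle$ will now play the role of an inner product.

\begin{lem} \label{l:bs}
Let $(y_n)$ be a sequence in $c_{00}$ with pairwise disjoint supports and $\|y_n\|\leq 1$.
Suppose that $\langle|y_n|^p,w\rangle\to 0$ for every weight $w$. Then there is an infinite
set $L\subseteq\nn$ such that
\[ \Big\|\sum_{n\in F}y_n\Big\|\leq(4|F|)^{1/(2p)}
\quad\text{for every finite } F\subseteq L. \]
\end{lem}

\begin{proof}
Put $u_n=|y_n|^p$. After passing to a subsequence, we may assume that the weights
$\widehat u_n$ converge pointwise to a weight $w$. Let
\[ b(m,n)=\langle u_m,\widehat u_n\rangle+\langle u_n,\widehat u_m\rangle\geq 0. \]
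Fix $m$ and let $n\to\infty$. The first term tends to $\langle u_m,w\rangle$, because $u_m$
has finite support. The second is eventually $0$, because $\widehat u_m$ has finite support
and the $u_n$ are disjointly supported. Thus $\lim_n b(m,n)=\langle u_m,w\rangle$, and this
tends to $0$ as $m\to\infty$ by hypothesis. We can therefore choose
$L=\{l_1<l_2<\cdots\}$, one element at a time, so that $\langle u_{l_j},w\rangle<2^{-j}$ for
all $j$ and $b(l_i,l_j)<2^{-i}$ for all $i<j$.

Let $F\subseteq L$ be finite and put $u=\big|\sum_{n\in F}y_n\big|^p=\sum_{n\in F}u_n$.
Subadditivity gives $\widehat u\leq\sum_{n\in F}\widehat u_n$, so by Lemma \ref{l:two}(b),
\[ \Big\|\sum_{n\in F}y_n\Big\|^{2p}=N(u)^2\leq 2\langle u,\widehat u\rangle
\leq 2\sum_{n\in F}\Big(\langle u_n,\widehat u_n\rangle+\sum_{m\in F,\,m<n}b(m,n)\Big). \]
Here $\langle u_n,\widehat u_n\rangle\leq 1$ by Lemma \ref{l:two}(a), and the inner sum is at
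most $\sum_i 2^{-i}=1$. Hence the right-hand side is at most $4|F|$.
\end{proof}


\section{Proof of Theorem \ref{t:main}}

Both parts will be read off from one lemma. The passage to differences in its proof is the
usual one; compare \cite[Example 2.5]{ADST} and \cite[\S 3]{BD}.

\begin{lem} \label{l:op}
Suppose that $T:\ell_p\to Y_p$ has norm at most $1$ and is not $\sss_1$-strictly singular.
Then there are a sequence $(d_n)$ in the unit ball of $\ell_p$ equivalent to the unit vector
basis, pairwise disjoint finite sets $A_n\subseteq\bt$, a weight $w$ and $\theta>0$ such
that the vectors $y_n=\one_{A_n}Td_n$ satisfy
\[ \|Td_n-y_n\|\leq 2^{-n}\quad\text{and}\quad\langle|y_n|^p,w\rangle\geq\theta
\quad\text{for all } n. \]
\end{lem}

\begin{proof}
Take a normalized basic sequence $(x_n)$ and $\ee>0$ satisfying \eqref{e:witness} for all
$F\in\sss_1$. By \S 2.3 this property passes to subsequences, so we may assume that $(x_n)$
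and $(Tx_n)$ converge coordinatewise. Put $d_n=(x_{2n+1}-x_{2n})/2$. Then $(d_n)$ and
$(Td_n)$ tend to $0$ coordinatewise. Also $\|d_n\|_p\leq 1$, and $\inf_n\|d_n\|_p>0$ because
$(x_n)$ is basic. By \S 2.3 again,
\[ \Big\|\sum_{n\in F}Td_n\Big\|\geq\ee\Big\|\sum_{n\in F}d_n\Big\|_p
\quad\text{for all } F\in\sss_1, \]
and the same holds for every subsequence of $(d_n)$. By Fact \ref{f:hump}, applied in
$\ell_p$ and then in $Y_p$, we may thus assume that $(d_n)$ is equivalent to the unit vector
basis of $\ell_p$, and that there are pairwise disjoint finite sets $A_n$ for which
$y_n=\one_{A_n}Td_n$ satisfies $\|Td_n-y_n\|\leq 2^{-n}$. Then $\|y_n\|\leq 1$ and, for some
$c>0$,
\[ \Big\|\sum_{n\in F}y_n\Big\|\geq c|F|^{1/p}-1\quad\text{for all } F\in\sss_1. \]
Every infinite subset of $\nn$ contains members of $\sss_1$ of every finite cardinality, so
the conclusion of Lemma \ref{l:bs} fails for $(y_n)$. Hence
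$\langle|y_n|^p,w\rangle\not\to 0$ for some weight $w$, and it remains to pass to one more
subsequence.
\end{proof}

\subsection{The co-analytic set $\sss\sss(\ell_p,Y_p)$ is complete}

As in \cite{BD}, for $S\in\tr$ define $H(S):\ell_p\to Y_p$ by $H(S)x=\one_Sx$. By
\eqref{e:chain} we have $\|H(S)\|\leq 1$. If $S_n\to S$ in $\tr$ and $x\in\ell_p$, then
\[ \|H(S_n)x-H(S)x\|\leq\|(\one_{S_n}-\one_S)x\|_p\to 0 \]
by dominated convergence, so $H$ is Borel. We know from \S 3 that $\sss\sss(\ell_p,Y_p)$ is
co-analytic. In view of Fact \ref{f:wf}, part (i) follows from the next claim.

\begin{claim} \label{c:reduction}
A tree $S$ has an infinite branch if and only if $H(S)$ is not strictly singular.
\end{claim}

\begin{proof}
If $S$ has an infinite branch, then by \eqref{e:chain} the operator $H(S)$ is isometric on
the vectors supported on that branch.

Conversely, if $H(S)$ is not strictly singular, then it is not $\sss_1$-strictly singular,
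and Lemma \ref{l:op} applies. Here $y_n=\one_{A_n\cap S}\,d_n$, so
\[ \sum_{t\in A_n\cap S}w(t)|d_n(t)|^p\geq\theta\quad\text{and}\quad
\sum_t|d_n(t)|^p\leq 1. \]
Hence each of the disjoint sets $A_n$ meets $S_\theta=\{t\in S:w(t)\geq\theta\}$, and
$S_\theta$ is infinite. Since $w$ is a weight, $S_\theta$ is a tree in which every node has
at most $\theta^{-2}$ immediate successors. By K\"onig's lemma it has an infinite branch,
and so does $S$.
\end{proof}

\subsection{Every $T\in\sss\sss(\ell_p,Y_p)$ satisfies $\varrho(T)=1$}

Suppose that $T:\ell_p\to Y_p$ is not $\sss_1$-strictly singular. We may assume that
$\|T\|\leq 1$ and apply Lemma \ref{l:op}. The $y_n$ have disjoint supports, so for every
finitely non-zero sequence of reals $(a_n)$, Lemma \ref{l:two}(a) gives
\[ \Big\|\sum_n a_ny_n\Big\|^p\geq\sum_n|a_n|^p\langle|y_n|^p,w\rangle
\geq\theta\sum_n|a_n|^p. \]
Choose $k$ with $2^{-k}<\theta^{1/p}$. Since $\sum_{n>k}\|Td_n-y_n\|\leq 2^{-k}$, we obtain
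\[ \Big\|T\sum_{n>k}a_nd_n\Big\|\geq
\big(\theta^{1/p}-2^{-k}\big)\Big(\sum_{n>k}|a_n|^p\Big)^{1/p}. \]
As $(d_n)$ is equivalent to the unit vector basis of $\ell_p$, the operator $T$ is bounded
below on the span of $(d_n)_{n>k}$. So $T$ is not strictly singular, and part (ii) follows.

Finally, $\varrho$ is constant on $\sss\sss(\ell_p,Y_p)$. If it were a co-analytic rank,
then \eqref{e:rank}, with the zero operator as $y$, would show that
$\sss\sss(\ell_p,Y_p)=\{T:T\leq_\Sigma 0\}$ is analytic. Part (i) rules this out, and
Theorem \ref{t:main} is proved. \qed


\end{document}
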